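# Faster Pseudoknot Prediction Means Faster Clique Algorithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finding the best structure of an RNA sequence takes cubic time if base pairs may not cross, and is NP-hard if they may cross freely. Exact algorithms therefore admit a restricted class of crossings, or *pseudoknots*. The standard ones take $O(n^5)$ time (Akutsu; Dirks and Pierce) or $O(n^6)$ time (Rivas and Eddy, 1999).

Abboud, Backurs and Vassilevska Williams explained the cubic cost of crossing-free folding by a reduction from $k$-Clique. Chang asked whether such techniques give lower bounds for pseudoknots.

We show that they give tight ones. Under the combinatorial $k$-Clique conjecture, combinatorial algorithms need $n^{5-o(1)}$ time for every class that admits two crossing stems, and $n^{6-o(1)}$ time for every class that admits three pairwise crossing stems. This holds over the four RNA letters, with any fixed positive stacking weights. The same reduction gives a tight $n^{6-o(1)}$ bound for RNA–RNA interaction, and a bound of $n^{\Omega(\sqrt g)}$ for structures of genus $g$.

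## 1 Introduction

An RNA molecule folds by pairing its own bases, and predicting these pairs is one of the oldest algorithmic tasks in molecular biology. The textbook algorithms [NJ80, ZS81] assume that no two pairs cross. Real molecules violate this assumption: pseudoknots occur in ribosomal RNA, in telomerase and in viral frameshift signals.

We use the following definitions. A *structure* on a sequence over $\{\mathtt A,\mathtt C,\mathtt G,\mathtt U\}$ is a set of *arcs* $(i,j)$, $i<j$, with distinct endpoints, each joining $\mathtt A$ with $\mathtt U$ or $\mathtt C$ with $\mathtt G$. Arcs $(i,j)$ and $(i',j')$ *cross* if $i<i'<j<j'$. Two arcs $(i,j)$ and $(i+1,j-1)$ form a *stack*, which pairs a dinucleotide with its reverse complement. A fixed table gives each such unordered pair of dinucleotides a positive weight. The *score* of a structure is the total weight of its stacks. For a class $\mathcal C$ of structures, *$\mathcal C$-Folding* asks for the maximum score of a structure in $\mathcal C$.

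Our question is: *how much time does it cost to allow pseudoknots?*

A *stem* is a nonempty set of pairwise nested arcs. A structure has *type H* if the arcs that take part in crossings form two stems, arranged as `([)]`. It has *type L* if they form three stems, arranged as `([{)]}`. In both cases any number of arcs that cross nothing may be present. Type H is the simplest and most common pseudoknot.

The main exact algorithms are listed below. Each optimizes over its own class, and each can handle our score within the stated time. For the containments see [CDR+04, CCJ09, RHA+11].

| Algorithm | Time | Its class contains |
|---|---|---|
| Uemura et al. [UHKY99], Akutsu [Aku00] (recursive pseudoknots) | $O(n^5)$ | type H |
| Dirks and Pierce [DP03] | $O(n^5)$ | type H |
| Chen, Condon and Jabbari [CCJ09] | $O(n^5)$ | type H |
| Rivas and Eddy [RE99] | $O(n^6)$ | types H and L |
| Reidys et al. [RHA+11] | $O(n^6)$ | types H and L |

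These running times confine the algorithms to short sequences, and much work has gone into reducing them. Sparsification helps on typical inputs [MSW+10]. Time $O(n^4)$ is possible if one gives up some structures of type H, for example by forbidding substructures inside the stems [Aku00, RG04]. Marchand et al. [MWB+23] derive dynamic programs automatically from tree decompositions. None of this lowers a worst-case exponent in the table.

Known hardness results do not explain these exponents. NP-hardness holds for unrestricted structures and for planar ones [LP00, IKL+03, Lyn04], but says nothing about classes with polynomial algorithms. The cubic bound of Abboud, Backurs and Vassilevska Williams [ABV15], which Chang [Cha15] extended to four letters, concerns structures without crossings, and its proof depends on their absence. Chang asked whether these techniques yield lower bounds for pseudoknots. The closest result we know is the $n^6$ bound of Bringmann and Wellnitz [BW17] for parsing tree-adjoining grammars. There the reduction designs the grammar, whereas in folding it controls only the sequence.

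**Main Result.** We prove that every exponent in the table is optimal for combinatorial algorithms, unless Clique has faster ones.

The $K$-Clique problem asks whether an $n$-node graph has $K$ pairwise adjacent nodes. Fast matrix multiplication solves it in $n^{\omega K/3+O(1)}$ time [NP85]. *Combinatorial* algorithms, the customary informal name for those that avoid such algebraic methods, are only known to save subpolynomial factors over $n^K$ (see [AFS24]). The combinatorial Clique conjecture says that none runs in $O(n^{K-\varepsilon})$ time. Several other hypotheses of fine-grained complexity have recently been refuted [AV26, Fis26], but by algebraic algorithms, which do not affect this conjecture.

**Theorem 1.** *Suppose that $\mathcal C$-Folding on sequences of length $n$ takes $T(n)$ time, and fix $k\ge1$.*

*(a) If $\mathcal C$ contains all structures of type H, then $5k$-Clique can be solved in $O(T(n^{k+3}))$ time.*

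*(b) If $\mathcal C$ contains all structures of type L, then $6k$-Clique can be solved in $O(T(n^{k+3}))$ time.*

*Both reductions are combinatorial.*

To see the tightness, take $T(n)=O(n^e)$ and let $k$ grow. A combinatorial algorithm with $e<5$ in case (a), or $e<6$ in case (b), refutes the conjecture. An arbitrary algorithm with $e<5\omega/3$ or $e<2\omega$, respectively, improves on the exponent of [NP85]. Both of these thresholds exceed 3, while crossing-free folding is truly subcubic [BGSV16].

The theorem assumes nothing else about $\mathcal C$, so it also applies to classes not yet proposed. In particular, it shows that the combinatorial $O(n^4)$ algorithms had to give up part of type H.

### 1.1 More Results

**RNA–RNA Interaction.** Here two strands fold and bind to each other at the same time. In the standard model, defined in Section 3, the optimum can be found in $O(n^6)$ time [Per04, AKN+06]. Valiant's technique saves logarithmic factors [ZTZ11]. The exponent 6 is again optimal for combinatorial algorithms.

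**Theorem 2.** *If RNA–RNA Interaction on strands of total length $n$ takes $T(n)$ time, then $6k$-Clique can be solved in $O(T(n^{k+3}))$ time for every fixed $k\ge1$. The reduction is combinatorial.*

**Bounded Genus.** Pseudoknots are also classified by their topological genus [BVOZ08].

**Theorem 3.** *Let $t=\lfloor(5+\sqrt{1+48g})/2\rfloor$, and let $\mathcal C$ contain all structures of genus at most $g$. If $\mathcal C$-Folding takes $T(n)$ time, then $tk$-Clique can be solved in $O(T(n^{k+3}))$ time for every fixed $k\ge1$. The reduction is combinatorial.*

For $g=0$ and $g=1$ this gives the tight exponents 3 and 6.

**Remark.** Our bounds are tight only for combinatorial algorithms. They also rely on stacking, so they do not cover the variant that merely counts arcs. For that variant no statement like Theorem 1 can hold, since over all structures its optimum is found by counting letters. Finally, we prove hardness with loop penalties set to zero. This applies to algorithms that take the energy parameters as input, but not to one fixed table of loop energies.

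**Proof Outlines.** We start from the idea of [ABV15]. List all small cliques, write each one as a short gadget, and force the solution to select one gadget from each of a few lists. The selected gadgets are then compared by matching *node gadgets* against *list gadgets*.

In [ABV15], the ban on crossings enforces both the selection and the comparisons. We enforce them by making helices compete for letters. Long helices that must all fit also drive Lyngsø's NP-hardness proof [Lyn04]. As a result, if the graph has no clique, then *no structure whatsoever* reaches the target score. The class matters only when a clique exists, and then we need just one witness of the right shape.

The shape is specified by embedding the clique into a small arc diagram, in the sense of the embeddings of Marx [Mar10] and of Fan, Koutris and Zhao [FKZ23]. Type H needs one more idea, because its diagrams are planar and $K_5$ is not. We let two small cliques trade places inside a stem, one node at a time.

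**Notation and Preliminaries.** The input graph $G=(V,E)$ has $n$ nodes and no loops. We delete isolated nodes, and $N(z)$ denotes the neighborhood of $z$. We assume that $T$ is nondecreasing and at least linear. Hidden constants may depend on $k$ and $g$. Every arc of our witnesses encloses at least three letters, so the results also hold under the usual minimum hairpin length.

## 2 Clique to Pseudoknot Folding

We first show that folding can simulate a simple assignment problem. We then reduce Clique to that problem, keeping control of the shape of the solution. Finally we give the shapes for types H and L.

**Requests and benches.** Consider a sequence of blocks of two kinds, labeled by *names*:

- a *request* $\langle a\rangle$;
- a *bench* $[a_1,\dots,a_r]$, which is a row of $r$ *seats* named $a_1,\dots,a_r$.

A *seating* assigns every request to a seat of the same name. No seat may be used twice, and two neighboring seats of a bench may not both be used. We draw a seating by joining each request to its seat with an arc.

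To turn the blocks into RNA, give each name $a$ a distinct code
$$c(a)=\mathtt A\,b_1\,\mathtt A\,b_2\cdots\mathtt A\,b_\ell\,\mathtt A,\qquad b_i\in\{\mathtt A,\mathtt C\},$$
where $\ell\ge2$ is logarithmic in the number of names. Encode the bench $[a_1,\dots,a_r]$ as
$$\mathtt{CC}\;c(a_1)\;\mathtt{CC}\;c(a_2)\;\mathtt{CC}\cdots\mathtt{CC}\;c(a_r)\;\mathtt{CC}.$$
The $i$-th seat is the substring $\mathtt{CC}\,c(a_i)\,\mathtt{CC}$, so two seats overlap exactly when they are neighbors. Encode $\langle a\rangle$ as the reverse complement of $\mathtt{CC}\,c(a)\,\mathtt{CC}$. This is a word over $\{\mathtt G,\mathtt U\}$ that begins and ends with $\mathtt{GG}$. Concatenate the blocks, with $\mathtt{AAA}$ between consecutive ones.

A *bond* is a pair of consecutive positions inside a request. Let $\Theta$ be the sum, over all bonds, of the weight of the stack that pairs the bond with its reverse complement.

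**Lemma 1.** *Every structure has score at most $\Theta$. If some structure has score $\Theta$, then a seating exists. Conversely, replacing each arc of a seating by the nested arcs that pair the request with its seat gives a structure of score $\Theta$.*

*Proof.* Every dinucleotide of the sequence is a bond, a word in $\{\mathtt A,\mathtt C\}^2$, or one of $\mathtt{AG},\mathtt{GA}$. The reverse complements of the last two are $\mathtt{CU}$ and $\mathtt{UC}$, which do not occur. Hence every stack pairs a bond with a word in $\{\mathtt A,\mathtt C\}^2$. A bond lies in at most one stack, so the score is at most $\Theta$, with equality exactly when every bond lies in a stack.

Suppose equality holds. For each bond $(p,p+1)$, the partner of $p+1$ immediately precedes the partner of $p$. So each request $\langle a\rangle$ is paired with a contiguous occurrence of $\mathtt{CC}\,c(a)\,\mathtt{CC}$.

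The word $\mathtt{CC}$ occurs only as a delimiter of seats. Consecutive delimiters from different benches are separated either by $\mathtt{AAA}$, which is shorter than a code, or by a word containing $\mathtt G$. The occurrence is therefore a seat named $a$. Different requests use disjoint positions, so we have a seating.

Conversely, the seats used by a seating are disjoint. Pairing each request with its seat thus gives a structure in which every bond lies in a stack. ∎

With unit weights, the lemma remains true if $\mathtt G$–$\mathtt U$ pairs are allowed. A dinucleotide that is not a bond contains $\mathtt A$ or equals $\mathtt{CC}$, so it can stack only with a bond. Score $\Theta$ then forces each request to pair with a substring that contains no bond. Such a substring has no $\mathtt U$ and no interior $\mathtt G$. Its two ends are paired with $\mathtt G$, so they are not $\mathtt G$ either. Hence no $\mathtt G$–$\mathtt U$ pair is used.

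**Layouts.** We refer to the $K$ nodes of the desired clique by *variables* $1,\dots,K$.

**Definition 1.** A *$K$-layout of width $b$* consists of:

- at least two *sites*, ordered from left to right;
- for each site $s$, a nonempty *bag* $\beta_s$ of at most $b$ variables;
- a *pattern* $P$, which is a set of arcs with distinct endpoints on a line. The endpoints are distributed among the sites in left-to-right order, and each arc joins two different sites.

Two sites are *linked* if they are consecutive or joined by an arc of $P$. We require:

1. For each variable, the sites whose bags contain it form a nonempty set that is connected under links.
2. Any two variables lie in one bag, or in the bags of two linked sites.

An *inflation* of $P$ is obtained in two steps. First replace each arc by a bundle of one or more parallel nested arcs. Then add arcs that cross nothing and enclose no endpoint of a bundle.

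**Lemma 2.** *Fix a $K$-layout of width $b$ with pattern $P$. From $G$ one can compute combinatorially, in $O(n^{b+1}\log n)$ time, a sequence $S_G$ and a number $\Theta$ with the following properties. No structure on $S_G$ has score above $\Theta$. If $G$ has a $K$-clique, then some inflation of $P$ has score $\Theta$. Otherwise every structure has score below $\Theta$.*

**The sequence.** For each two consecutive sites, add to $P$ an arc from a new last point of the left site to a new first point of the right site. Next, replace each arc, say from site $s$ to a later site $s'$, by $|\beta_s|\,|\beta_{s'}|$ parallel arcs, one for each pair $(u,v)\in\beta_s\times\beta_{s'}$. We call these arcs *tests*. A test with pair $(u,v)$ will check equality if $u=v$ and adjacency otherwise. Each site now has a nonempty ordered list of ends of tests.

A *candidate* for site $s$ is a map $x:\beta_s\to V$ that sends distinct variables to adjacent nodes. To build its gadget, go through the ends of tests at $s$ in order and write down a list of *ports*. For a test $\tau$ with pair $(u,v)$:

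- Its left end contributes a *node gadget*: one *out-port*, labeled by the name $(\tau,x(u))$.
- Its right end contributes a *list gadget*. If $u=v$, this is one *in-port* labeled $(\tau,x(v))$. If $u\ne v$, it is one in-port labeled $(\tau,z)$ for each $z\in N(x(v))$.

Suppose this gives $r$ ports; note that $r\geq 1$. Let $d_0=\mathrm{start}_s$ and $d_r=\mathrm{end}_s$ be two names shared by all candidates of the site. Let $d_1,\dots,d_{r-1}$ be fresh names, used only for this candidate. The $i$-th port, with label $a$, is
$$\begin{aligned}
&[\,d_i,\ d_{i-1},\ a\,]\ \ \langle a\rangle\ \ \langle d_i\rangle&&\text{if it is an out-port,}\\
&[\,d_{i-1},\ d_i,\ a\,]\ \ \langle d_i\rangle&&\text{if it is an in-port.}
\end{aligned}$$
In either case we call the seat $d_{i-1}$ the *entry*, the seat $d_i$ the *home*, and the seat $a$ the *data seat*. The middle seat neighbors both others. It is the entry in an out-port and the home in an in-port.

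The *clique gadget* $CG_s(x)$ is the concatenation of the ports. Site $s$ is written as
$$\langle\mathrm{start}_s\rangle\ \ \Big(\bigcirc_{x}\,CG_s(x)\Big)\ \ [\,\mathrm{end}_s\,],$$
where $\bigcirc_x$ denotes concatenation over all its candidates. The last bench consists of a single *spare seat*.

Concatenate the sites in order, and let $S_G$ and $\Theta$ be as in Lemma 1. There are $O(n^b)$ gadgets, each with $O(n)$ ports. So the length of $S_G$ and the time to build it are $O(n^{b+1}\log n)$.

**The proof.** By Lemma 1, the next two claims imply Lemma 2.

**Claim 1.** *If a seating exists, then $G$ has a $K$-clique.*

*Proof.* Call a port *open* if its home is vacant. A port with an occupied entry is open, because entry and home are neighbors.

Suppose that port $i<r$ of some gadget is open. The name $d_i$ has one request and just two seats: the home of port $i$ and the entry of port $i+1$. So that entry is occupied, and port $i+1$ is open. By induction, all later ports of the gadget have occupied entries and are open.

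Fix a site $s$. The request $\langle\mathrm{start}_s\rangle$ sits at the first entry of some gadget, say $CG_s(x_s)$. Therefore:

(∗) All entries of $CG_s(x_s)$ are occupied.

If the site has $q$ gadgets, then the name $\mathrm{end}_s$ has $q$ requests and $q+1$ seats. These seats are the last home of each gadget and the spare seat, and exactly one of them is vacant. A gadget with an open port has a vacant last home. Therefore:

(∗∗) No other gadget of site $s$ has an open port.

Now take a test $\tau$ from $s$ to $s'$ with pair $(u,v)$, and let $z=x_s(u)$. Each out-port labeled $(\tau,z)$ has one request and one seat of that name, and the name has no other requests. By (∗), the data seat of the out-port labeled $(\tau,z)$ in $CG_s(x_s)$ is vacant. So some request $\langle(\tau,z)\rangle$ sits in an in-port.

That in-port is open, because its data seat neighbors its home. By (∗∗), it belongs to $CG_{s'}(x_{s'})$. By the definition of list gadgets, $x_s(u)=x_{s'}(v)$ if $u=v$, and these two nodes are adjacent if $u\ne v$.

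Linked sites thus agree on their common variables. By requirement 1, the maps $x_s$ combine into one map from all $K$ variables to $V$. By requirement 2, this map sends any two variables to adjacent nodes, so its image is a $K$-clique. ∎

**Claim 2.** *If $G$ has a $K$-clique, then some seating is an inflation of $P$.*

*Proof.* Map the variables bijectively to the clique, and let $x_s$ be the restriction of this map to $\beta_s$. Call the gadgets $CG_s(x_s)$ *selected*.

In every other gadget, seat each request in its own port. An out-port then uses its first and third seats, with two nested arcs. An in-port uses only its home.

For the selected gadget of site $s$, seat the requests as follows:

- $\langle\mathrm{start}_s\rangle$ takes the first entry.
- For $i<r$, the request $\langle d_i\rangle$ takes the entry of port $i+1$.
- The gadget's request $\langle\mathrm{end}_s\rangle$ takes the spare seat.
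- For a test $\tau$ from $s$ to $s'$ with pair $(u,v)$, the request $\langle(\tau,x_s(u))\rangle$ takes the data seat of that name in $CG_{s'}(x_{s'})$. This seat exists because $x_s$ and $x_{s'}$ come from one clique.

In a selected gadget, an out-port uses only its entry, and an in-port uses its first seat and possibly its third. So this is a seating.

The arcs of the last kind realize the tests, with their ends in the prescribed order. Call all other arcs *local*. A local arc of an unselected gadget stays inside one port. A local arc of the first three kinds encloses only vacant seats and entire unselected gadgets. Hence local arcs enclose no end of a test and cross nothing.

The tests that replace arcs of $P$ are the bundles of the inflation. The tests added between consecutive sites cross nothing and enclose no endpoint of a bundle. ∎

Replacing each arc of this seating by nested arcs, as in Lemma 1, again gives an inflation of $P$. This proves Lemma 2.

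**The layouts.** Split the variables into *groups* $X_1,X_2,\dots$ of size $k$. Two groups *meet* if they are contained in the bags of two linked sites. If every two groups meet, then requirement 2 holds. We write $ij$ for the pair $\{X_i,X_j\}$, and we list the arcs of a stem from outermost to innermost.

**Claim 3.** *There is a $6k$-layout of width $k$ all of whose inflations have type L.*

*Proof.* Take sites $1,\dots,7$ with bags $X_1,X_2,X_3,X_4,X_5,X_6,X_1$. For $p=1,2,3$, let stem $p$ consist of arcs joining the sites
$$(p,\,p+4),\qquad(p,\,p+3),\qquad(p+1,\,p+3).$$
Arrange the stems as `([{)]}`. Read from left to right, their endpoints lie in the sites
$$1,1,2\mid2,2,3\mid3,3,4\mid4,4,5\mid5,5,6\mid6,6,7,$$
which respects the order of the sites. Add an arc from site 1 to site 7 that encloses everything. It links the two occurrences of $X_1$, so requirement 1 holds.

Consecutive sites make the pairs $12,23,34,45,56,16$ meet. The stems give $15,14,24$, then $26,25,35$, then $13,36,46$. These are all 15 pairs. In an inflation, the arcs that take part in crossings are exactly the bundles of the three stems. ∎

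For type H, two groups must trade places. Given groups $X=\{x_1,\dots,x_k\}$ and $Y=\{y_1,\dots,y_k\}$, define bags of size $k+1$ by
$$M_r(X,Y)=\{y_1,\dots,y_r\}\cup\{x_r,\dots,x_k\},\qquad r=1,\dots,k.$$
Note that $M_1(X,Y)\supseteq X$ and $M_k(X,Y)\supseteq Y$.

A *ladder* consists of two runs of $k$ consecutive sites, each numbered in either direction. The $r$-th sites of the two runs have bags $M_r(X,Y)$ and $M_r(Y,X)$, and are joined by an arc, the $r$-th *rung*. The variable $x_r$ lies in sites $1,\dots,r$ of the first run and in sites $r,\dots,k$ of the second. The $r$-th rung connects these two sets, and the same holds for $y_r$ with the runs exchanged. So the occurrences of every variable in a ladder are connected.

**Claim 4.** *There is a $5k$-layout of width $k+1$ all of whose inflations have type H.*

*Proof.* Let $L_r=M_r(X_2,X_3)$ and $R_r=M_r(X_3,X_2)$. Thus $L_1$ and $R_k$ contain $X_2$, while $L_k$ and $R_1$ contain $X_3$. Naming sites by their bags, take the sites
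$$X_1,\ L_1,\dots,L_k,\ R_k,\dots,R_1,\ X_4,\ X_5$$
and the two stems
$$\begin{aligned}
&(X_1,X_4),\ (X_1,R_1),\ (L_1,R_1),\ (L_2,R_2),\ \dots,\ (L_k,R_k),\\
&(L_k,X_5),\ (R_k,X_5),\ (R_k,X_4).
\end{aligned}$$
Arrange the stems as `([)]`. Their endpoints then lie in the sites
$$X_1,X_1,L_1,\dots,L_k\ \mid\ L_k,R_k,R_k\ \mid\ R_k,\dots,R_1,R_1,X_4\ \mid\ X_4,X_5,X_5,$$
which respects the order of the sites. Add an arc $(X_1,X_5)$ that encloses everything.

The sites $L_r$ and $R_r$ form a ladder, and every other group occurs only once. So requirement 1 holds. All ten pairs of groups meet:

- consecutive sites give $12$, $23$, $34$ and $45$;
- the first stem gives $14$ and $13$;
- the second stem gives $35$, $25$ and $24$;
- the enclosing arc gives $15$.

In an inflation, the arcs that take part in crossings are exactly the bundles of the two stems. ∎

**Reminder of Theorem 1.** *A $T(n)$-time algorithm for $\mathcal C$-Folding solves $5k$-Clique in $O(T(n^{k+3}))$ time if $\mathcal C$ contains type H, and $6k$-Clique in that time if $\mathcal C$ contains type L.*

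*Proof.* Apply Lemma 2 to the layout of Claim 4 or Claim 3, respectively. The sequence $S_G$ is built in $O(n^{k+2}\log n)$ time, and has length at most $n^{k+3}$ for large $n$. If the clique exists, then a structure in $\mathcal C$ has the maximum possible score $\Theta$. Otherwise no structure reaches $\Theta$. So one call to the folding algorithm decides the instance. ∎

## 3 Clique to RNA–RNA Interaction

Write the two strands one after the other. An arc is *internal* if both of its endpoints lie in one strand, and *external* otherwise. An internal arc *covers* an external arc if it encloses one of its endpoints.

**Definition 2** ([AKN+06]). A *joint structure* is a structure in which no two internal arcs cross, no two external arcs cross, and there is no *zigzag*. The last condition means that for any two internal arcs on different strands, the sets of external arcs they cover are disjoint or one contains the other. *RNA–RNA Interaction* asks for the maximum score of a joint structure.

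### 3.1 The Reduction

**The layout.** We arrange the sites in *columns*. A column $X/Y$ has a top site with bag $X$ and a bottom site with bag $Y$. The first strand consists of the top sites from left to right. The second consists of the bottom sites from right to left.

Let $\Lambda(X,Y)$ stand for the $k$ columns $M_r(X,Y)/M_r(Y,X)$, $r=1,\dots,k$. Our columns are
$$\underbrace{X_1/X_2}_{c_1},\ \Lambda(X_1,X_2),\ \underbrace{X_2/X_1}_{c_2},\ \Lambda(X_2,X_1),\ \underbrace{X_1/X_2}_{c_3},\ \underbrace{X_3/X_4}_{c_4},\ \underbrace{X_5/X_6}_{c_5},\ \Lambda(X_5,X_6),\ \underbrace{X_6/X_5}_{c_6}.$$
The pattern has a rung between the two sites of every column. On each strand it also has four arcs, joining the columns
$$(c_2,c_4),\qquad(c_4,c_6),\qquad(c_2,c_6),\qquad(c_1,c_6).$$
Inside each site, place first the right ends of these arcs (innermost first), then the end of the rung, and then the left ends (outermost first).

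**Formal Proofs.**

**Claim 5.** *This is a $6k$-layout of width $k+1$.*

*Proof.* Each $\Lambda(X,Y)$ is a ladder. It connects $X$ in the top site before it to $X$ in the bottom site after it, and connects $Y$ in the opposite way. This gives requirement 1.

The rungs make $12$, $34$ and $56$ meet. The other twelve pairs meet as follows.

| Columns | $c_3,c_4$ | $c_2,c_4$ | $c_4,c_5$ | $c_4,c_6$ | $c_2,c_6$ | $c_1,c_6$ |
|---|---|---|---|---|---|---|
| Top | 13 | 23 | 35 | 36 | 26 | 16 |
| Bottom | 24 | 14 | 46 | 45 | 15 | 25 |

∎

**Claim 6.** *Cut $S_G$ between the last top site and the first bottom site. Then the witness from Claim 2 is a joint structure.*

*Proof.* In the pattern, the rungs are pairwise nested and the four arcs on each strand do not cross. Each of those arcs covers exactly the rungs of the columns strictly between its ends. Both strands use the same four ranges of columns, and any two of these ranges are disjoint or nested. So the pattern has no zigzag. Replacing arcs by bundles preserves all of this.

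The remaining arcs of the witness cross nothing. They are the local arcs and the tests between consecutive sites. Those that are internal cover no external arc. The only external ones are the tests added between the two sites of $c_6$, and no internal arc covers them. ∎

**Reminder of Theorem 2.** *A $T(n)$-time algorithm for RNA–RNA Interaction solves $6k$-Clique in $O(T(n^{k+3}))$ time.*

*Proof.* Apply Lemma 2 to the layout of Claim 5, and cut $S_G$ as in Claim 6. The cut lies between two blocks, so it splits no request and no seat. If $G$ has a $6k$-clique, then a joint structure has score $\Theta$. Otherwise no structure does. ∎

## 4 Clique to Folding with Bounded Genus

Place the positions of a sequence, in order, on the boundary of a disc in a closed orientable surface. The *genus* of a structure is the least genus of a surface on which its arcs can be drawn outside the disc without crossings [BVOZ08].

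We use the theorem of Ringel and Youngs [RY68]: for $h\ge3$, the complete graph $K_h$ embeds in the orientable surface of genus $\lceil(h-3)(h-4)/12\rceil$.

**Reminder of Theorem 3.** *Let $t=\lfloor(5+\sqrt{1+48g})/2\rfloor$. If $\mathcal C$ contains all structures of genus at most $g$, then a $T(n)$-time algorithm for $\mathcal C$-Folding solves $tk$-Clique in $O(T(n^{k+3}))$ time.*

*Proof.* By the choice of $t$ we have $(t-2)(t-3)\le12g$, so $K_{t+1}$ embeds in the surface of genus $g$. Choose one vertex. A thin neighborhood of the star formed by its $t$ edges is a disc.

The remaining edges are disjoint curves outside this disc, with their ends on its boundary. The ends belonging to each of the other $t$ vertices are consecutive along the boundary. Make these $t$ sets of ends the sites, and cut the boundary between two of them. Take the curves as the pattern, and give each site its own group of $k$ variables. Every two sites are linked, so this is a $tk$-layout of width $k$.

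Every inflation has genus at most $g$: draw each bundle along its curve, and draw the added arcs close to the boundary of the disc. Lemma 2 now applies as in the proof of Theorem 1. ∎

Taking $k=1$ also shows that folding with genus at most $g$ is W[1]-hard with parameter $g$.
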